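# The Axler–Zheng theorem on harmonic Bergman spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Toeplitz operator with bounded symbol on the harmonic Bergman space is compact if and only if its Berezin transform vanishes at the boundary. This holds in every dimension, for all standard weights, and on every bounded $C^1$ domain. It extends to vanishing Reifenberg flat domains and to complex Carleson measures as symbols. In the unweighted case, we also bound the essential norm by a power of the boundary size of the Berezin transform. Finally, we show that the criterion fails for sums of products of Toeplitz operators.

## 1. Introduction

The Berezin transform is the standard tool for detecting compactness on spaces of holomorphic functions. Axler and Zheng [3] proved that a finite sum of products of Toeplitz operators with bounded symbols on the Bergman space of the disc is compact exactly when its Berezin transform vanishes at the boundary. Their criterion has since been carried over to other domains, weights and classes of operators, see, e.g., [6, 16, 20, 21, 22].

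The same objects exist for harmonic functions. Let $\Omega\subset\mathbb R^n$ be a bounded domain and $b^2(\Omega)$ the space of square integrable harmonic functions, with reproducing kernel $R$. For $f\in L^\infty(\Omega)$, the Toeplitz operator $T_f$ is the compression of multiplication by $f$ to $b^2(\Omega)$. Its Berezin transform is
$$\widetilde f(z)=\frac1{R(z,z)}\int_\Omega f(w)R(z,w)^2\,dw .$$
This leads to the harmonic Axler–Zheng problem: *if $\widetilde f$ vanishes at the boundary, must $T_f$ be compact?*

Compactness of $T_f$ has been characterized for positive symbols and for uniformly continuous symbols [4, 18, 19], for radial symbols on the ball [15, 19], and for symbols with uniform radial limits [14]. Sufficient conditions for oscillating symbols were given in [10]. On the disc, one can split harmonic functions into holomorphic and antiholomorphic parts and use the holomorphic theory, cf. [8]. For sums of Toeplitz products, a localization theorem of Liu and Lin, which we know from its use in [5], tests compactness on the normalized kernels. We will see that no test for that class can be reduced to the Berezin transform. To our knowledge, the problem has remained open for general bounded symbols when $n\geq3$, even on the unweighted ball.

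The obstacle is the lack of polarization. On a holomorphic Bergman space, every operator is determined by its Berezin transform. On $b^2(\Omega)$ the kernel is real, so every commutator $[T_f,T_g]$ has Berezin transform zero. A proof therefore has to use a property of single Toeplitz operators which their products do not share.

We solve the problem affirmatively in Theorem 2.10. Magnifying the symbol near the boundary produces *limit measures* on a half-space. We show that $T_f$ is compact if all of these vanish, and that each of them is determined by its Berezin transform (Theorem 2.4). This uniqueness theorem replaces polarization. The reduction of a Tauberian statement to uniqueness for limit functions is developed for abelian groups by Fulsche, Luef and Werner [7], and we use it with magnifications in place of translations. For limit operators and boundary scaling in the holomorphic setting, see [9, 17, 20].

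In the unweighted case, we then prove the estimate
$$\limsup_{z\to\partial\Omega}|\widetilde f(z)|\ \le\ \|T_f\|_e\ \le\ C\|f\|_\infty^{1-\theta}\limsup_{z\to\partial\Omega}|\widetilde f(z)|^{\theta}$$
for the essential norm, where $C$ and $\theta>0$ depend only on $n$ (Theorem 3.4).

The paper has three further parts. Section 2 contains the compactness criterion, and Section 3 its quantitative version. Section 4 gives examples which limit possible improvements. A short list of notation follows at the end.

## 2. The harmonic Berezin transform and limit measures

Throughout, $n\geq2$, $d=n-1$, $\alpha>-1$ and $s=1+\alpha$. We write points of $\mathbb R^d\times\mathbb R$ as $z=(x,y)$ and $w=(x',y')$. Further, $H=\{y>0\}$ and $e=(0,1)$. Constants may change from line to line.

**Definition 2.1.** A bounded domain $\Omega\subset\mathbb R^n$ is *vanishing Reifenberg flat* if for every $\varepsilon>0$ there is $r_\varepsilon>0$ with the following property. For $p\in\partial\Omega$ and $0<r\le r_\varepsilon$, there is a unit vector $\mathbf n$ such that, inside $B(p,r)$, the domain contains $\{(z-p)\cdot\mathbf n>\varepsilon r\}$ and does not meet $\{(z-p)\cdot\mathbf n<-\varepsilon r\}$.

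We fix such a domain and write $\delta(z)$ for the distance from $z$ to its complement. We also fix a weight $\omega=h\delta^\alpha$, where $h\in C(\overline\Omega)$ is strictly positive.

**Remark 2.2.** Every bounded $C^1$ domain satisfies the definition. The reader may keep in mind the unit ball with $\omega(z)=(1-|z|^2)^\alpha$.

The following notions will be used for $(\Omega,\omega)$, for its rescaled copies, and for $(H,y^\alpha)$. Let $(U,\omega)$ be one of these pairs, with its own distance function $\delta$. The space $b^2(U,\omega)$ consists of the complex-valued harmonic functions in $L^2(U,\omega\,dz)$. Its reproducing kernels $R_z$ are real-valued, and we set $r_z=R_z/\|R_z\|$. The Berezin transform of an operator $S$ is $\widetilde S(z)=\langle Sr_z,r_z\rangle$.

Put $B_z=B(z,\delta(z)/2)$. A *symbol* is a locally finite complex measure $\mu$ on $U$ satisfying the Carleson condition
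$$\|\mu\|_*:=\sup_{z\in U}\frac{|\mu|(B_z)}{|B_z|}<\infty .$$
A function $f\in L^\infty(U)$ is identified with $f\,dz$, so that $\|f\|_*\le\|f\|_\infty$.

**Lemma 2.3.** *Let $F\geq0$ be continuous on $U$. Assume that $F(z)$ is at most $C_0$ times the mean of $F$ over $B(z,\delta(z)/4)$, for every $z$. Then, for every Borel set $E\subset U$,*
$$\int_EF\,d|\mu|\le C_nC_0\|\mu\|_*\int_{\{w:\,B_w\cap E\neq\emptyset\}}F(w)\,dw .$$

*Proof.* If $w\in B(z,\delta(z)/4)$, then $\frac34\delta(z)\le\delta(w)\le\frac54\delta(z)$ and $z\in B_w$. By Fubini's theorem, the left-hand side is at most $C_nC_0\int F(w)\delta(w)^{-n}|\mu|(E\cap B_w)\,dw$. ∎

The lemma applies to $F=|u|^2\omega$ for harmonic $u$. Hence
$$\langle T_\mu u,v\rangle=\int_Uu\overline v\,\omega\,d\mu$$
defines a bounded operator on $b^2(U,\omega)$, with $\|T_\mu\|\le C\|\mu\|_*$. We denote its Berezin transform by $\widetilde\mu$.

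### 2.1 Uniqueness on the half-space

With $c_s^2=2^s/((2\pi)^d\Gamma(s))$, the formula
$$Jg(x,y)=c_s\int_{\mathbb R^d}g(\xi)|\xi|^{s/2}e^{ix\cdot\xi-y|\xi|}\,d\xi$$
defines a unitary operator from $L^2(\mathbb R^d)$ onto $b^2(H,y^\alpha)$. Indeed, it is isometric by Plancherel's theorem. It is onto because the partial Fourier transform of a harmonic function solves $\partial_y^2\widehat u=|\xi|^2\widehat u$, and square integrability excludes the growing solution. It follows that
$$R_{(x,y)}=J\big(c_s|\xi|^{s/2}e^{-ix\cdot\xi-y|\xi|}\big).\tag{2.1}$$

**Theorem 2.4.** *Let $\nu$ be a symbol on $H$ with $\widetilde\nu=0$. Then $\nu=0$.*

*Proof.* Formula (2.1) defines $R_{(x,\zeta)}\in b^2(H,y^\alpha)$ for all complex $\zeta$ with $\operatorname{Re}\zeta>0$. This vector depends holomorphically on $\zeta$, and its norm depends only on $\operatorname{Re}\zeta$. The bilinear form $(u,v)\mapsto\int uv\,y^\alpha d\nu$ is bounded. For $\zeta>0$, the kernel is real and the assumption says that
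$$\int_HR_{(x,\zeta)}(w)^2\,y'^\alpha\,d\nu(w)=0 .\tag{2.2}$$
By the identity theorem, (2.2) holds whenever $\operatorname{Re}\zeta>0$.

Writing $k=\xi+\eta$ and $\sigma=|\xi|+|\eta|$, we have
$$R_{(x,\zeta)}(w)^2=c_s^4\iint e^{i(x'-x)\cdot k-(\zeta+y')\sigma}\,|\xi|^s|\eta|^s\,d\xi\,d\eta .\tag{2.3}$$
We claim that the image of $|\xi|^s|\eta|^sd\xi\,d\eta$ under $(\xi,\eta)\mapsto(k,\sigma)$ has a smooth, strictly positive density $W$ on the open cone $\Lambda=\{\sigma>|k|\}$.

To see this, fix $k$ and write $\xi=r\vartheta$ with $\vartheta\in S^{d-1}$. For $\sigma>|k|$, the equation $r+|k-r\vartheta|=\sigma$ has exactly one solution, which satisfies
$$r=\frac{\sigma^2-|k|^2}{2(\sigma-k\cdot\vartheta)},\qquad \sigma-r=\frac{|\sigma\vartheta-k|^2}{2(\sigma-k\cdot\vartheta)},\qquad \partial_\sigma r=\frac{|\sigma\vartheta-k|^2}{2(\sigma-k\cdot\vartheta)^2}.$$
All three functions are smooth and positive on $\Lambda\times S^{d-1}$. This proves the claim, with
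$$W(k,\sigma)=\int_{S^{d-1}}r^{s+d-1}(\sigma-r)^s\,\partial_\sigma r\,d\vartheta .$$
For $d=1$, the integral is the sum over $\vartheta=\pm1$.

Now let $\Theta\in C_c^\infty(\Lambda)$. Since $e^\sigma\Theta/W$ is smooth and compactly supported, there is a Schwartz function $a$ on $\mathbb R^d\times\mathbb R$ with
$$\iint a(x,\lambda)e^{-ix\cdot k-i\lambda\sigma}\,dx\,d\lambda=\frac{e^\sigma\Theta(k,\sigma)}{W(k,\sigma)},$$
the right-hand side being zero outside $\Lambda$. By (2.3),
$$\iint a(x,\lambda)R_{(x,1+i\lambda)}(w)^2\,dx\,d\lambda=c_s^4\iint\Theta(k,\sigma)e^{ix'\cdot k-y'\sigma}\,dk\,d\sigma .$$
By Lemma 2.3, the integrals $\int|R_{(x,1+i\lambda)}|^2y'^\alpha d|\nu|$ are bounded uniformly in $(x,\lambda)$. Thus Fubini's theorem and (2.2) show that the right-hand side has integral zero with respect to $y'^\alpha d\nu$.

Let $\psi\in C_c^\infty(\mathbb R^d)$ be supported in $\{|k|\le M\}$, and put $\check\psi(x)=\int\psi(k)e^{ix\cdot k}dk$. Lemma 2.3 gives $\int y^\alpha(1+|z|)^{-n-s}d|\nu|<\infty$. Therefore
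$$F_\psi(\sigma)=\int_H\check\psi(x)e^{-\sigma y}y^\alpha\,d\nu(x,y)$$
is holomorphic for $\operatorname{Re}\sigma>0$. Taking $\Theta=\psi(k)\varphi(\sigma)$ with $\varphi\in C_c^\infty(M,\infty)$, we find $F_\psi=0$ on $(M,\infty)$, and hence everywhere.

Apply this to all translates of $\psi$, with $\sigma\in1+i\mathbb R$. It shows that the finite measure $\check\psi(x)e^{-y}y^\alpha\nu$ has Fourier transform zero. As $\psi$ was arbitrary, $\nu=0$. ∎

### 2.2 Blow-ups at the boundary

Let $z_j\in\Omega$ with $t_j:=\delta(z_j)\to0$. Choose $p_j\in\partial\Omega$ with $|z_j-p_j|=t_j$, and orthogonal matrices $O_j$ such that
$$\tau_j(w)=p_j+t_jO_jw$$
sends $e$ to $z_j$. We call $(\tau_j)$ a *blow-up sequence* and set
$$\Omega_j=\tau_j^{-1}\Omega,\qquad \omega_j=\frac{\omega\circ\tau_j}{h(p_j)t_j^\alpha},\qquad \mu_j(E)=t_j^{-n}\mu(\tau_jE).$$
The weight $\omega_j$ is extended by zero outside $\Omega_j$.

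**Lemma 2.5.** *Let $(\tau_j)$ be a blow-up sequence.*

1. *Each compact subset of $H$ eventually lies in $\Omega_j$, and each compact subset of $-H$ eventually lies outside $\Omega_j$. Further, $\omega_j\to y^\alpha$ locally uniformly on $H$.*
2. *If $q\geq1$ and $q\alpha>-1$, then $\int_{B(0,r)}\omega_j^q\le Cr^{n+q\alpha}$ for all $j$ and all $r>0$.*

*Proof.* 1. Fix $r>2$ and $\varepsilon>0$. For large $j$, Definition 2.1 applies to $\Omega_j$ in $B(0,r)$, with some unit vector $\mathbf n_j$. Since $B(e,1)\subset\Omega_j$, we have $e\cdot\mathbf n_j\geq1-\varepsilon r$, that is, $|e-\mathbf n_j|^2\le2\varepsilon r$. As $\varepsilon$ is arbitrary, the first assertion follows. It implies that the distance functions of $\Omega_j$ converge to $y$ locally uniformly on $H$. Together with the uniform continuity of $h$, this gives the second assertion.

2. By scaling, it suffices to prove
$$\int_{\Omega\cap B(p,r)}\delta^a\le C_ar^{n+a}\qquad(p\in\partial\Omega,\ r>0,\ a>-1).$$
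This is clear for $a\geq0$. Otherwise, choose $\gamma\in(-a,1)$. For $r\le r_\varepsilon$, the set $\partial\Omega\cap B(p,r)$ lies in a slab of width $2\varepsilon r$. It is therefore covered by $C_n\varepsilon^{1-n}$ balls of radius $\varepsilon r$ centred on $\partial\Omega$. Fix $\varepsilon$ so small that this number is at most $\varepsilon^{\gamma-n}$.

By iteration, $\varepsilon^{m(\gamma-n)}$ balls of radius $\varepsilon^mr$ suffice. Hence $\{\delta<\varepsilon^mr\}\cap\Omega\cap B(p,r/2)$ has volume at most $C\varepsilon^{m\gamma}r^n$. Summing over $m$ proves the estimate for small radii. By compactness of $\partial\Omega$, we also get $\int_\Omega\delta^a<\infty$, which covers the remaining radii. ∎

If $\mu$ is a symbol on $\Omega$, then $\|\mu_j\|_*=\|\mu\|_*$. A subsequence of $(\mu_j)$ therefore converges vaguely on $H$, i.e., when tested against $C_c(H)$. The limit $\nu$ is a symbol on $H$ with $\|\nu\|_*\le\|\mu\|_*$. We call it a *limit measure* of $\mu$, and write $\operatorname{Lim}(\mu)$ for the set of limit measures along all blow-up sequences.

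To compare the Bergman spaces, we use the following isometries from $b^2(\Omega,\omega)$ and $b^2(H,y^\alpha)$ into $L^2(\mathbb R^n)$:
$$V_ju=t_j^{n/2}(u\omega^{1/2})\circ\tau_j,\qquad Vu=u\,y^{\alpha/2}.$$
Both functions are extended by zero. Let $Q_j=V_jV_j^*$ and $Q=VV^*$. The range of $Q_j$ consists of the square integrable functions $v\omega_j^{1/2}$ with $v$ harmonic on $\Omega_j$. Since $\tau_j$ shrinks bounded sets to sets of volume tending to zero,
$$V_j^*g\to0\quad\text{weakly, for every }g\in L^2(\mathbb R^n).\tag{2.4}$$

**Proposition 2.6.** *We have $Q_j\to Q$ strongly. Moreover, $V_jr_{\tau_jz}\to Vr_z$ in $L^2(\mathbb R^n)$ for every $z\in H$.*

*Proof.* We verify the two conditions of Mosco convergence for the ranges.

First, suppose that $v_j\omega_j^{1/2}\in\operatorname{ran}Q_j$ converges weakly along a subsequence. By Lemma 2.5, the limit vanishes on $-H$, and the $v_j$ form a normal family on $H$. Hence the limit belongs to $\operatorname{ran}Q$. For $g\perp\operatorname{ran}Q$, this yields $\|Q_jg\|^2=\langle Q_jg,g\rangle\to0$.

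Second, fix an integer $N\geq s$ and consider, for $x_0\in\mathbb R^d$,
$$v(x,y)=\partial_y^N\frac{y+1}{(|x-x_0|^2+(y+1)^2)^{n/2}} .$$
This function is harmonic away from $(x_0,-1)$. On $H$, it is a nonzero multiple of $J(|\xi|^{N-s/2}e^{-|\xi|}e^{-ix_0\cdot\xi})$. As $x_0$ varies, these functions span a dense subspace of $b^2(H,y^\alpha)$, by uniqueness of the Fourier transform.

For large $j$, we have $|v(z)|\le C(1+|z|)^{-d-N}$ on $\Omega_j$. Lemma 2.5, with $q=1$ and with some $q>1$, shows that the functions $|v|^2\omega_j$ have uniformly small tails and are uniformly integrable. By Vitali's theorem, $v\omega_j^{1/2}\to Vv$ in $L^2$. Thus $Q_jVv\to Vv$, and strong convergence follows.

Finally, let $\varphi\in C_c(H)$ be real and radial about $z$, with integral one and support in a closed ball about $z$ contained in $H$. By the mean value property, $Q_j(\varphi\omega_j^{-1/2})$ is a positive multiple of $V_jR_{\tau_jz}$ for large $j$. These vectors converge to $Q(\varphi y^{-\alpha/2})=VR_z\neq0$. Normalizing gives the last assertion. ∎

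**Corollary 2.7.** *The kernels $r_z$ tend weakly to zero as $z\to\partial\Omega$. If $\mu_j\to\nu$ vaguely, then $\widetilde\mu(\tau_jz)\to\widetilde\nu(z)$ for every $z\in H$.*

*Proof.* The first statement follows from (2.4), because $r_{z_j}=V_j^*(V_jr_{\tau_je})$.

For the second, write $V_jr_{\tau_jz}=v_j\omega_j^{1/2}$. Then
$$\widetilde\mu(\tau_jz)=\int_{\Omega_j}|v_j|^2\omega_j\,d\mu_j ,$$
and $v_j\to r_z$ locally uniformly on $H$. Given $\varepsilon>0$, choose a compact set $K_0\subset H$ outside of which $|Vr_z|^2$ has integral less than $\varepsilon$. The same then holds for $|v_j|^2\omega_j$ when $j$ is large.

Choose $\chi\in C_c(H)$ with $0\le\chi\le1$ and $\chi=1$ on all the balls $B(w,2y'/3)$, $w\in K_0$. By Lemma 2.3,
$$\int(1-\chi)|v_j|^2\omega_j\,d|\mu_j|\le C\varepsilon\|\mu\|_*$$
for large $j$, with $C$ independent of $j$. The same estimate holds for $|r_z|^2y^\alpha$ and $\nu$. The integrals containing the factor $\chi$ converge by vague convergence, which proves the claim. ∎

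### 2.3 The main result

It remains to pass from the limit measures back to the operator. As in the sufficient conditions of [10], we do this by exploiting local cancellation of the symbol. We keep track of high derivatives for later use.

Let $K=\overline{B(e,1/4)}$. For an integer $L\geq1$, let $\mathcal F_L$ be the set of smooth functions $\psi$ supported in $K$ with
$$|\nabla^l\psi|\le(AL)^l\qquad(0\le l\le2L).$$
Here, $|\nabla^l\psi|$ is the norm of the $l$-th derivative as a multilinear form. The constant $A\geq1$ depends only on $n$ and is fixed in the next proof. For a symbol $\nu$ on $H$, put
$$N_L(\nu)=\sup_{\psi\in\mathcal F_L}\Big|\int\psi\,y^\alpha\,d\nu\Big| .$$

**Lemma 2.8.** *There are points $z_i\in\Omega$ with $t_i=\delta(z_i)\to0$ such that the balls $B_{z_i}$ have overlap at most $C_n$ and the following holds. For every $L$, there is a partition of unity $(\phi_i)$ on $\Omega$, with $\phi_i\in C_c^\infty(B(z_i,t_i/4))$, such that for all harmonic $u,v$,*
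$$(\phi_iu\overline v)\circ\tau_i\in M_i(u)M_i(v)\,\mathcal F_L,\qquad M_i(u):=\sup_{B(z_i,3t_i/8)}|u| .$$

*Proof.* Take a Whitney covering of $\Omega$ by balls $B(z_i,t_i/8)$ such that the $B_{z_i}$ have bounded overlap. Intersecting balls $B_{z_i}$ have comparable radii.

We use Ehrenpreis cut-off functions, cf. [11, Theorem 1.4.2]: there are $\chi_i\in C_c^\infty(B(z_i,t_i/4))$ with $0\le\chi_i\le1$, $\chi_i=1$ on $B(z_i,t_i/8)$, and $|\nabla^l\chi_i|\le(C_nL/t_i)^l$ for $l\le2L$. Set $\phi_i=\chi_i\prod_{m<i}(1-\chi_m)$.

The interior estimates for harmonic functions give $|\nabla^lu|\le(C_nL/t_i)^lM_i(u)$ on $B(z_i,t_i/4)$ for $l\le2L$. By the Leibniz rule, derivative bounds $a^l$ and $b^l$ for two factors give the bound $(a+b)^l$ for their product. Only boundedly many factors are nonconstant near any point, so the assertion follows with a suitable $A$. ∎

**Proposition 2.9.** *There is $C=C(n,\alpha)$ such that, for every symbol $\mu$ on $\Omega$ and every $L\geq1$,*
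$$\|T_\mu\|_e\le C\sup_{\nu\in\operatorname{Lim}(\mu)}N_L(\nu).$$

*Proof.* The points of Lemma 2.8 define a blow-up sequence $(\tau_i)$. Put $\varepsilon_i=\sup_{\psi\in\mathcal F_L}|\int\psi\,\omega_i\,d\mu_i|$. By the Arzelà–Ascoli theorem, $\mathcal F_L$ is relatively compact in the uniform norm. Hence $\varepsilon_i\to N_L(\nu)$ along any subsequence on which $\mu_i\to\nu$. This gives $\limsup\varepsilon_i\le\sup_\nu N_L(\nu)$.

For large $i$, we have $h\geq h(p_i)/2$ on $B_{z_i}$, and the mean value inequality yields
$$\Big|\int\phi_iu\overline v\,\omega\,d\mu\Big|\le\varepsilon_i\,h(p_i)t_i^{n+\alpha}M_i(u)M_i(v)\le C\varepsilon_i\|u\|_{L^2(B_{z_i},\omega)}\|v\|_{L^2(B_{z_i},\omega)} .$$
By the Cauchy–Schwarz inequality and bounded overlap,
$$\Big\|T_\mu-\sum_{i<I}T_{\phi_i\mu}\Big\|\le C\sup_{i\geq I}\varepsilon_i$$
for large $I$. Each $T_{\phi_i\mu}$ is compact, since weakly null sequences in $b^2(\Omega,\omega)$ tend to zero locally uniformly. Letting $I\to\infty$ completes the proof. ∎

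**Theorem 2.10.** *Let $\Omega\subset\mathbb R^n$ be vanishing Reifenberg flat, and let $\omega=h\delta^\alpha$ be as above. For a symbol $\mu$ on $\Omega$, and in particular for every bounded measurable function, the following are equivalent:*

1. *$T_\mu$ is compact on $b^2(\Omega,\omega)$.*
2. *$\widetilde\mu(z)\to0$ as $z\to\partial\Omega$.*
3. *Every limit measure of $\mu$ is zero.*

*Proof.* (1) implies (2) because $r_z\to0$ weakly. If (2) holds, Corollary 2.7 shows that $\widetilde\nu=0$ for every $\nu\in\operatorname{Lim}(\mu)$, and Theorem 2.4 gives (3). Finally, (3) implies (1) by Proposition 2.9. ∎

### 2.4 Consequences

**Corollary 2.11.** *Let $g\in C(\overline\Omega)$. Then $T_\mu-T_g$ is compact if and only if $\widetilde\mu-g$ vanishes at the boundary.*

*Proof.* Along a blow-up sequence with $z_j\to p$, the limit measure of $g$ is the constant $g(p)$. By Corollary 2.7, $\widetilde g-g$ vanishes at the boundary. Now apply Theorem 2.10 to $\mu-g$. ∎

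**Corollary 2.12.** *Let $\Omega$ be the unit ball, $\omega=(1-|z|^2)^\alpha$, $f\in L^\infty(\Omega)$ and $1<p<\infty$. Then $T_f$ is compact on the harmonic Bergman space $b^p(\Omega,\omega)$ if and only if $\widetilde f$ vanishes at the boundary.*

*Proof.* The harmonic Bergman projection $\mathcal P$ is bounded from $L^p(\omega)$ onto $b^p(\Omega,\omega)$ for all $1<p<\infty$ [12]. An operator which is bounded on two $L^p$ spaces and compact on one of them is compact on the spaces strictly in between [13]. So compactness of $\mathcal Pf\mathcal P$ does not depend on $p$. ∎

## 3. A quantitative version of the compactness criterion

In this section, $\omega=1$. We fix a symbol $\nu$ on $H$ and $\beta\in(0,1]$ with
$$\|\nu\|_*\le1,\qquad|\widetilde\nu|\le\beta\ \text{ on }H .$$
The constants $C$ and the positive exponents $\theta$ may change from line to line, but never depend on $\nu$, $\beta$ or $L$. Our aim is to estimate $N_L(\nu)$.

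### 3.1 Changing the kernel

For $(x,t)\in H$, write $D=|x|^2+t^2$. By a *kernel of order* $\kappa>0$ we mean a function $q(x,t)$ which is a polynomial divided by an integer power of $D$, and which is homogeneous of degree $-n-\kappa$. We set
$$q[\nu](x,y)=\int_Hq(x-x',y+y')\,d\nu(w).$$
We call $q$ *controlled* if an estimate $|q[\nu]|\le C\beta^\theta y^{-\kappa}$ holds on $H$.

By (2.1), cf. [2, Chapter 8], $R_z(w)$ is a constant multiple of $\rho(x-x',y+y')$, where
$$\rho=(nt^2-D)D^{-n/2-1}.$$
Thus $\widetilde\nu=c\,y^n\rho^2[\nu]$, and $\rho^2$ is a controlled kernel of order $n$.

**Lemma 3.1.** *Let $q$ be a controlled kernel of order $\kappa$.*

1. *For $z_0=(x_0,y_0)\in H$, the function $q[\nu]$ extends holomorphically to a complex ball of radius $c_ny_0$ about $z_0$, where it is bounded by $C\beta^\theta y_0^{-\kappa}$. In particular, all derivatives of $q$ are controlled.*
2. *For every $\gamma<\pi/2$, we have $|q[\nu](x,\zeta)|\le C\beta^\theta|\zeta|^{-\kappa}$ for $x\in\mathbb R^d$ and $|\arg\zeta|\le\gamma$, with $C$ and $\theta$ depending on $\gamma$.*

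*Proof.* Lemma 2.3 gives
$$\int_H(a+y'+|x-x'|)^{-n-\kappa}\,d|\nu|(w)\le Ca^{-\kappa}\qquad(a>0).\tag{3.1}$$

1. Regard $D(x-x',y+y')$ as a polynomial in $z\in\mathbb C^n$. For $|z-z_0|\le y_0/4$, it differs from its value at $z_0$ by at most $9/16$ of that value. By (3.1), $q[\nu]$ is holomorphic and bounded by $Cy_0^{-\kappa}$ there. Apply the two-constants theorem successively in each variable, on a polydisc inside this ball. The statement on derivatives follows from Cauchy's estimates.

2. Choose $\gamma<\gamma'<\pi/2$. For $|\arg\zeta|\le\gamma'$, we have
$$|D(x-x',\zeta+y')|\geq c\,(|\zeta|+y'+|x-x'|)^2 .$$
By (3.1), $\zeta^\kappa q[\nu](x,\zeta)$ is holomorphic and bounded on this sector. It is $O(\beta^\theta)$ on the positive axis. The three lines theorem in the variable $\log\zeta$ gives the claim. ∎

**Proposition 3.2.** *The kernel $D^{-n-1}$ is controlled.*

*Proof.* Let $\Delta$ be the Laplacian in $(x,t)$, so that $\Delta D^{-a}=2a(2a+2-n)D^{-a-1}$.

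For $n=2$, we have $\rho=\operatorname{Re}(t+ix)^{-2}$ and $2\rho^2=D^{-2}+\operatorname{Re}(t+ix)^{-4}$. Hence $\Delta\rho^2=8D^{-3}$, and Lemma 3.1 applies.

Let $n\geq3$. With $X=t^2/D$ and $E=4(n-1)(n-2)D^{-n}$, differentiation gives
$$\begin{aligned}
\partial_t^4D^{2-n}&=\big(3-12nX+4n(n+1)X^2\big)E,\\
\partial_t^2\Delta D^{2-n}&=(n-2)(2nX-1)E,\\
\Delta^2D^{2-n}&=n(n-2)E .
\end{aligned}$$
Since $\rho^2=(nX-1)^2D^{-n}$, the operator
$$P=n(n-2)\partial_t^4+2(n-2)\partial_t^2\Delta+3\Delta^2$$
satisfies $PD^{2-n}=16(n-2)^2(n^2-1)\rho^2$. Put $q=D^{-n-1}$, which is a nonzero multiple of $\Delta^3D^{2-n}$. Then $Pq$ is a multiple of $\Delta^3\rho^2$, and is therefore a controlled kernel of order $n+6$.

We now invert $P$. After taking the Fourier transform in $x$, it becomes
$$(n^2-1)\partial_t^4-2(n+1)|k|^2\partial_t^2+3|k|^4=(n^2-1)\prod_{l=1}^4(\partial_t-\eta_l|k|).$$
The underlying quadratic has discriminant $-8(n+1)(n-2)<0$, so none of the $\eta_l$ is real. Set $\epsilon_l=e^{-i\arg(\eta_l)/2}$, using the principal argument. Then $\epsilon_l$ and $\epsilon_l\eta_l$ both have positive real part.

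If $F$ is holomorphic on the right half-plane and tends to zero at infinity in every smaller sector, then
$$F(\zeta)=-\epsilon_l\int_0^\infty e^{-r\epsilon_l\eta_l|k|}\,(F'-\eta_l|k|F)(\zeta+r\epsilon_l)\,dr .$$
The function $\widehat q(k,\cdot)$ and all its derivatives have these properties. Applying the formula four times and inverting the Fourier transform, we obtain
$$q(\cdot,t)=c\int_{(0,\infty)^4}\Pi_{\ell(\mathbf r)}*(Pq)\Big(\cdot\,,t+\sum_lr_l\epsilon_l\Big)\,d\mathbf r,\qquad\ell(\mathbf r)=\sum_lr_l\epsilon_l\eta_l .$$
Here, $\Pi_\ell(x)=c\,\ell(\ell^2+|x|^2)^{-n/2}$ is the Poisson kernel with Fourier transform $e^{-\ell|k|}$. The numbers $\ell(\mathbf r)$ and $t+\sum r_l\epsilon_l$ stay in a fixed sector $|\arg\zeta|\le\gamma<\pi/2$. In particular, $\|\Pi_{\ell(\mathbf r)}\|_1\le C$, and the integral converges both in $L^1$ and uniformly.

Set $t=y+y'$ and integrate against $\nu$. Fubini's theorem applies by (3.1), and Lemma 3.1 gives
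$$|q[\nu](x,y)|\le C\beta^\theta\int_{(0,\infty)^4}(y+|\mathbf r|)^{-n-6}\,d\mathbf r\le C\beta^\theta y^{-n-2}.$$
Since $q$ has order $n+2$, this is the assertion. ∎

### 3.2 The estimate for the essential norm

The kernel $D^{-n-1}$ starts an approximate identity on hyperbolic space. The recursion (3.2) below is the real analogue of the known recursion for higher Berezin transforms on the complex ball, cf. [1].

**Proposition 3.3.** *We have $N_L(\nu)\le C^L\beta^\theta+Ce^{-L}$ for every $L\geq1$.*

*Proof.* The hyperbolic Laplacian $\Delta_h=y^2\Delta-(n-2)y\partial_y$ is symmetric with respect to $y^{-n}dz$. If $\varrho$ is the hyperbolic distance between $z$ and $w$, then
$$G(z,w):=\frac{4yy'}{|x-x'|^2+(y+y')^2}=\cosh^{-2}(\varrho/2).$$
For $m\geq n+1$, let $G_m=\gamma_mG^m$ be normalized to have integral one with respect to $y^{-n}dz$. Then $\gamma_m=O(m^{n/2})$. Using the radial form $\partial_\varrho^2+d\coth\varrho\,\partial_\varrho$ of $\Delta_h$, one finds
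$$\Delta_hG^m=\lambda_mG^m-m(m+1-n/2)G^{m+1},\qquad\lambda_m=m(m-d).$$
Since $\Delta_hG^m$ has integral zero, $G_{m+1}=(1-\lambda_m^{-1}\Delta_h)G_m$. Hence the functions
$$\nu_m(z)=\int_HG_m(z,w)\,y'^{-n-1}\,d\nu(w)$$
satisfy
$$\nu_{m+1}=(1-\lambda_m^{-1}\Delta_h)\nu_m .\tag{3.2}$$

We need two facts about them. First, $\nu_{n+1}=c\,y^{n+1}D^{-n-1}[\nu]$. By Proposition 3.2 and Lemma 3.1, this function is $O(\beta^\theta)$ on a fixed complex neighbourhood of $K$. Cauchy's estimates on $j$ nested neighbourhoods give $|\Delta_h^j\nu_{n+1}|\le C^{j+1}(2j)!\,\beta^\theta$ on $K$. As $\lambda_m\geq(m-d)^2$, the product formula for $\sinh$ shows that the $j$-th elementary symmetric function of the $\lambda_m^{-1}$ is at most $\pi^{2j}/(2j+1)!$. Expanding (3.2), we get
$$\sup_K|\nu_m|\le C^m\beta^\theta .\tag{3.3}$$

Second, the $G_m$ form an approximate identity, and $G_m/G_{n+1}\to0$ uniformly on $\{\varrho\geq1\}$. By (3.1), the integrals $\int G_{n+1}(z,w)y'^{-n-1}d|\nu|$ are bounded for $z\in K$. Split $\nu$ into its parts within and beyond hyperbolic distance one from $K$. For $\psi\in\mathcal F_L$ and $\Psi=y^{n+1}\psi$, this gives
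$$\int_K|\nu_m|\,y^{-n}dz\le C,\qquad\int\Psi\nu_m\,y^{-n}dz\to\int\psi\,d\nu .\tag{3.4}$$

Next, we estimate the derivatives of $\Psi$. For smooth $\phi$ supported in $K$ and $l\le2L$, put $[\phi]_l=\max_{|\gamma|\le l}(AL)^{-|\gamma|}\|\partial^\gamma\phi\|_\infty$. Then $[y\phi]_l\le4[\phi]_l$ and $[\partial_i\phi]_{l-1}\le AL[\phi]_l$. It follows that
$$\|\Delta_h^j\Psi\|_\infty\le C(CL^2)^j\qquad(0\le j\le L).\tag{3.5}$$

Fix an integer $a\geq n+1$. By (3.2), $\nu_m=\nu_a-\sum_{a\le l<m}\lambda_l^{-1}\Delta_h\nu_l$ for $m\geq a$. Iterating this identity $L$ times yields
$$\nu_m=\sum_{j=0}^{L-1}\ \sum_{m>m_1>\dots>m_j\geq a}\frac{(-\Delta_h)^j\nu_a}{\lambda_{m_1}\cdots\lambda_{m_j}}\ +\sum_{m>m_1>\dots>m_L\geq a}\frac{(-\Delta_h)^L\nu_{m_L}}{\lambda_{m_1}\cdots\lambda_{m_L}} .$$
Since $\sum_{l\geq a}\lambda_l^{-1}\le C/a$, the coefficients of order $j$ sum to at most $(C/a)^j/j!$. Integrate against $\Psi y^{-n}$, move the Laplacians onto $\Psi$, and let $m\to\infty$. By (3.3)–(3.5),
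$$\Big|\int\psi\,d\nu\Big|\le C^a\beta^\theta e^{CL^2/a}+C\,\frac{(CL^2/a)^L}{L!} .$$
Take $a=ML$, with a sufficiently large integer $M$ depending only on $n$. As $L!\geq(L/e)^L$, the last term is at most $Ce^{-L}$. ∎

**Theorem 3.4.** *There are $C>0$ and $\theta\in(0,1)$, depending only on $n$, with the following property. Let $\Omega\subset\mathbb R^n$ be vanishing Reifenberg flat, let $\mu$ be a symbol on $\Omega$, and put $\beta(\mu)=\limsup_{z\to\partial\Omega}|\widetilde\mu(z)|$. Then, on the unweighted space $b^2(\Omega)$,*
$$\beta(\mu)\le\|T_\mu\|_e\le C\|\mu\|_*^{1-\theta}\beta(\mu)^\theta .$$

*Proof.* The first inequality holds because $r_z\to0$ weakly. For the second, we may assume $\|\mu\|_*=1$. The case $\beta(\mu)\geq1$ follows from Lemma 2.3, and the case $\beta(\mu)=0$ from Theorem 2.10.

Otherwise, Corollary 2.7 shows that every limit measure satisfies the assumptions of this section with $\beta=\beta(\mu)$. Propositions 2.9 and 3.3 give
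$$\|T_\mu\|_e\le C\big(e^{c_1L}\beta^{\theta_1}+e^{-L}\big)$$
for all $L\geq1$, with positive constants depending only on $n$ and $\theta_1\le1$. Put $\theta=\theta_1/(1+c_1)$ and choose $L=\lceil\theta\log(1/\beta)\rceil$. ∎

## 4. Examples

Both of our examples are computed on the half-space and transferred to $\Omega$ by the following lemma.

**Lemma 4.1.** *Let $S$ be a finite sum of products of Toeplitz operators with symbols $f_l\in L^\infty(\Omega)$. Assume that each $f_l\circ\tau_j$ converges pointwise on $H$ along a blow-up sequence. Let $S_\infty$ be the same expression in the limit symbols. Then $\widetilde S(z_j)\to\widetilde{S_\infty}(e)$ and $\|S_\infty\|\le\|S\|_e$.*

*Proof.* We have $V_jT_{f_l}V_j^*=Q_j(f_l\circ\tau_j)Q_j$. By Proposition 2.6 and dominated convergence, $V_jSV_j^*\to VS_\infty V^*$ strongly. The first statement now follows from $V_jr_{z_j}\to Vr_e$, and the second from (2.4). ∎

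If $J^*S_\infty J$ is multiplication by a function $m(\xi)$, then (2.1) gives
$$\widetilde{S_\infty}(e)=\frac{\int m(\xi)|\xi|^se^{-2|\xi|}d\xi}{\int|\xi|^se^{-2|\xi|}d\xi}.\tag{4.1}$$

### 4.1 An example on the exponent

**Proposition 4.2.** *Theorem 3.4 cannot hold with $\theta>1/2$.*

*Proof.* Let $\omega=1$ and $f=\delta^{i\lambda}$ with $\lambda>0$. Every blow-up sequence has a subsequence along which $f\circ\tau_j$ converges pointwise to a unimodular multiple of $y^{i\lambda}$. The operator $J^*T_{y^{i\lambda}}J$ is multiplication by $\Gamma(1+i\lambda)(2|\xi|)^{-i\lambda}$. Lemma 4.1 and (4.1) give
$$\|T_f\|_e\geq|\Gamma(1+i\lambda)|,\qquad\beta(f)=\frac{|\Gamma(1+i\lambda)\Gamma(n-i\lambda)|}{\Gamma(n)} .$$
Up to powers of $\lambda$, these quantities behave like $e^{-\pi\lambda/2}$ and $e^{-\pi\lambda}$ as $\lambda\to\infty$. ∎

We have not determined the optimal exponent.

### 4.2 An example on sums of products

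As noted in the introduction, commutators of Toeplitz operators have Berezin transform zero, because their integral kernels are antisymmetric. For $n\geq3$, the criterion also fails for operators with real symmetric kernels.

**Proposition 4.3.** *Let $\Omega$ and $\omega$ be as in Theorem 2.10.*

1. *There is $f\in L^\infty(\Omega)$ such that $[T_{\bar f},T_f]$ is not compact, although its Berezin transform vanishes at the boundary.*
2. *If $n\geq3$, there are real $g_1,\dots,g_4\in L^\infty(\Omega)$ such that the same is true of $T_{g_1}^2+T_{g_2}^2-T_{g_3}^2-T_{g_4}^2$.*

*Proof.* Fix a nonzero $a\in C_c(1,2)$ with $a\geq0$. For $k\in\mathbb R^d$, let $T$ be the Toeplitz operator on $H$ with symbol $a(y)e^{ik\cdot x}$. By Plancherel's theorem, $J^*TJ$ is a weighted translation by $k$, and $J^*T^*TJ$ is multiplication by
$$m_k(\xi)=|\xi|^s|\xi+k|^s\,\mathcal A(|\xi|+|\xi+k|)^2,\qquad\mathcal A(\sigma)=\frac{2^s}{\Gamma(s)}\int_0^\infty a(y)e^{-\sigma y}y^\alpha dy .$$
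By (4.1), the Berezin transform of $T^*T$ at $e$ depends on $k$ only through $|k|$.

Let $e_1,\dots,e_d$ be the standard basis of $\mathbb R^d$. For $|t|<1$,
$$m_{-e_1}((1+t)e_1)=|t|^s(1+t)^s\mathcal A(1+t+|t|)^2 .$$
Since $\mathcal A>0$ and $\mathcal A'<0$, this function is not $C^\infty$ at $t=0$. If $s$ is not an even integer, this is due to $|t|^s$. Otherwise, it is due to the corner of the last factor. On the other hand, $m_{e_1}$ and $m_{\pm e_2}$ are smooth near $e_1$. Hence neither of the continuous functions
$$m_{e_1}-m_{-e_1},\qquad m_{e_1}+m_{-e_1}-m_{e_2}-m_{-e_2}\tag{4.2}$$
vanishes identically, the second being defined for $n\geq3$.

We transplant these symbols to $\Omega$. Choose a blow-up sequence $(\tau_l)_{l\geq2}$ so sparse that $t_{l+1}<t_l/(6l)$ and that, inside $B(0,4l)$, the domain $\Omega_l$ contains $\{y\geq1/l\}$ and does not meet $\{y\le-1/l\}$. On
$$E_l=\tau_l\big(\{|x|\le l,\ 1\le y\le2\}\big)$$
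we have $t_l/2\le\delta\le3t_l$, so these sets are disjoint. Let $\chi$ be a real continuous function supported in the unit ball of $\mathbb R^d$, with $\chi(0)=1$. Define
$$f_k(\tau_l(x,y))=\chi(x/l)\,a(y)e^{ik\cdot x}\quad\text{on }E_l,$$
and $f_k=0$ elsewhere. Put $S_k=T_{f_{-k}}T_{f_k}$, and let $S$ be one of
$$S_{e_1}-S_{-e_1},\qquad \tfrac12(S_{e_1}+S_{-e_1}-S_{e_2}-S_{-e_2}).$$
Since $f_{-k}=\overline{f_k}$, these operators have the forms in the statement, with $g_1+ig_2=f_{e_1}$ and $g_3+ig_4=f_{e_2}$. Along $(\tau_l)$, the operator $S_\infty$ is given by a nonzero multiple of the corresponding function in (4.2). By Lemma 4.1, $S$ is not compact.

It remains to show that $\widetilde S(z_j')\to0$ along a subsequence of any blow-up sequence $(\tau_j')$. If, for every compact $K_0\subset H$, the sets $\tau_j'K_0$ eventually avoid all the $E_l$, then the limit symbols are zero and Lemma 4.1 applies.

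Otherwise, after passing to a subsequence, $\tau_j'K_0$ meets $E_{l_j}$ for some fixed compact $K_0$. Then $t_j'$ is comparable to $t_{l_j}$, and $l_j\to\infty$. By the sparseness of the scales, the image under $\tau_j'$ of any fixed compact subset of $H$ eventually meets no other $E_l$.

The similarity $\tau_{l_j}^{-1}\tau_j'$ sends $0$ to a point $(x_j,y_j)\in\partial\Omega_{l_j}$ of modulus at most $l_j+C$. Hence $y_j\to0$. Along a further subsequence, $\tau_{l_j}^{-1}\tau_j'-(x_j,0)$ converges to a linear similarity. Both $(\tau_j')^{-1}\Omega$ and $\Omega_{l_j}-(x_j,0)$ converge to $H$ in the sense of Lemma 2.5, so the limit preserves $H$. It thus has the form $(x,y)\mapsto\lambda(Ox,y)$, with $\lambda>0$ and $O$ orthogonal.

We may also assume that $\chi(x_j/l_j)\to c$ and $e^{ik\cdot x_j}\to\varepsilon_k$ for the finitely many $k$ in use. Then
$$f_k\circ\tau_j'\to c\,\varepsilon_k\,a(\lambda y)e^{i\lambda k\cdot Ox}\qquad\text{pointwise on }H .$$
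All these frequencies have the same length, and $|\varepsilon_k|=1$. By the first paragraph, the limits of the operators $S_k$ have the same Berezin transform at $e$. The coefficients in $S$ sum to zero, so $\widetilde S(z_j')\to0$ by Lemma 4.1. ∎

## Notation

| Symbol | Meaning | Section |
|---|---|---|
| $\delta$, $B_z$ | distance to the complement, the ball $B(z,\delta(z)/2)$ | 2 |
| $R_z$, $r_z$ | reproducing kernel, normalized kernel | 2 |
| $\lVert\mu\rVert_*$, $\widetilde\mu$ | Carleson norm, Berezin transform | 2 |
| $J$ | Fourier model of $b^2(H,y^\alpha)$ | 2.1 |
| $\tau_j$, $\operatorname{Lim}(\mu)$ | blow-up sequence, set of limit measures | 2.2 |
| $\mathcal F_L$, $N_L$ | test functions and the associated seminorm | 2.3 |
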